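\documentclass[10pt]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sol}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent(#1$^\circ$)}

\begin{document}

\title[Nodal sets at a moving boundary]{Optimal Dimension of the Boundary
Nodal Set\\ of Caloric Functions in Moving Domains}
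\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study caloric functions that vanish on a moving boundary of class
$\operatorname{Lip}(1,\frac12)$ with small constant. Away from the times at
which the solution vanishes identically, the nodal set meets the boundary in a
set of parabolic Minkowski dimension at most $n+\eta$, where $\eta$ tends to
zero with the constant. In parabolic $C^1$ domains this gives the optimal bound
$n$. We also prove that the nodal set has finite measure up to the boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given a function $\psi$ on $\R^{n-1}\times\R$, $n\geq2$, such that
\begin{equation}\label{eq:lip}
|\psi(x',t)-\psi(y',s)|\leq\eps\big(|x'-y'|+|t-s|^{1/2}\big),
\end{equation}
let $\Omega=\{(x,t)\mid x_n>\psi(x',t)\}$ and $\Sigma=\partial\Omega$. For an
open set $D\subset\R^n\times\R$ we consider continuous solutions, of arbitrary
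sign, of
\begin{align}
\Delta u-\partial_tu=0&\quad\text{in }D\cap\Omega,\label{eq:heat}\\
u=0&\quad\text{on }D\cap\Sigma.\label{eq:dir}
\end{align}
The \emph{nodal set} and the \emph{boundary nodal set} of $u$ are
\[
Z(u)=\{X\in D\cap\Omega\mid u(X)=0\},\qquad
\Gamma(u)=D\cap\Sigma\cap\overline{Z(u)}.
\]
A local solution can vanish identically at some times and not at others. We
therefore have to set aside the \emph{null points}
\[
\Sigma_0(u)=\{(x,t)\in D\cap\Sigma\mid u(\cdot,t)=0\text{ in }\Omega
\text{ near }x\}.
\]
Away from these points, there are two basic questions:
\begin{itemize}
\item the dimension of $\Gamma(u)$;
\item the finiteness of the measure of $Z(u)$ up to $\Sigma$.
\end{itemize}

The interior theory was begun by Lin \cite{Lin}, Han and Lin \cite{HL}, and Chen
\cite{Che}. Huang and Jiang \cite{HJ} estimated the nodal set at each time.
Hallgren, Koirala, and Ma \cite{HKM} obtained sharp parabolic Minkowski
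estimates, of dimension $n+1$ for the nodal set and $n$ for its singular part.
When $\Sigma$ is flat, odd reflection reduces both questions to this theory.
The boundary has parabolic dimension $n+1$, and the example
\[
u=x_1x_n,\quad x_n>0,\qquad \Gamma(u)=\{x_1=x_n=0\},
\]
shows that the best possible bound for $\Gamma(u)$ is $n$.

For harmonic functions in nonsmooth domains these questions go back to Lin
\cite{Lin}. Convex and Dini domains were treated in \cite{AEK,AE,KN,KZ} by means
of Almgren's frequency. Lipschitz domains with small constant had to wait for
Tolsa \cite{Tol} and for Logunov, Malinnikova, Nadirashvili, and Nazarov
\cite{LMNN}, who combined the frequency with the combinatorial method of
\cite{Log}. Gallegos \cite{Gal} then proved that in such domains of $\R^n$ the
boundary nodal set has dimension at most $n-1-c$ for a small $c>0$. He asked
whether the bound is $n-2$, in particular for $C^1$ domains. The harmonic case is
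taken up in the recent preprint \cite{BSS}, and we claim no novelty for
time-independent solutions.

For parabolic equations, the boundary results in the literature that we know of
concern cylinders over Dini or convex domains \cite{EF,EFV}, or moving boundaries
much smoother than \eqref{eq:lip}, see \cite{Ves}. There is a reason for this.
The elliptic arguments in Lipschitz domains use that the domain is locally
star-shaped about interior points. The parabolic form of this condition, under
which Poon's frequency \cite{Poo} is monotone, is a pointwise inequality
involving $\partial_t\psi$. Under \eqref{eq:lip} this derivative may exist
nowhere. Flattening $\Sigma$ does not help, since it produces discontinuous
coefficients.

\subsection{Overview of the main results}
We answer both questions when $\eps$ is small. Nothing beyond \eqref{eq:lip} is
assumed on the motion of the boundary.

Fix $\beta\in(0,1)$ and let $\eps\leq\eps(n,\beta)$. Our central result,
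Theorem~\ref{thm:dim}, states that every point of
$(D\cap\Sigma)\setminus\Sigma_0(u)$ has a neighborhood $O$ in which
\[
\overline{\dim}_{\mathcal M}\big(\Gamma(u)\cap O\big)\leq n+1-\beta,
\]
where $\overline{\dim}_{\mathcal M}$ is the upper parabolic Minkowski dimension.
In parabolic $C^1$ domains we can let $\beta\to1$ and obtain the optimal bound
$n$, see Corollary~\ref{cor:C1}. The theorem also gives unique continuation from
boundary sets of measure zero. If $u$ vanishes faster than a positive solution on
a set of dimension greater than $n+1-\beta$, then this set contains null points,
see Corollary~\ref{cor:uc}.

Next, we show in Theorem~\ref{thm:meas} that the slices $Z_t$ of $Z(u)\cap O$
satisfy
\[
\int_\R\int_{Z_t}\dist\big((x,t),\Sigma\big)^{-\beta}\,d\cH^{n-1}(x)\,dt<\infty.
\]
Moreover, $\cH^{n-1}(Z_t)<\infty$ outside a set of times of Hausdorff dimension
at most $1-\beta/2$.

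Since we have no monotone frequency for $u$, we construct one for the limits of
$\lambda^{-1}\log|u|$ as the doubling exponent $\lambda$ tends to infinity and
$\eps\to0$. What survives in the limit is a maximum principle with respect to
Gaussian weights. To prove it, we smooth $\Sigma$ at the scale of one wavelength
and absorb the error in the antisymmetric part of a Carleman estimate. The
maximum principle yields a monotone frequency of Poon's type. It also shows that
a set on which this frequency is positive and nearly constant can be touched from
one side, at each of its points, by a smooth hypersurface. This is the source of
the exponent $n$.

Several ideas in the proof come from earlier work. Carleman estimates with
Gaussian weights are used in \cite{EF}, and limits of normalized logarithms are a
classical tool in the theory of entire functions. We localize the frequency by
comparison with a truncation term, as Danielli, Garofalo, Petrosyan, and To
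\cite{DGPT} do for Poon's formula. The count of the scales at which the frequency
drops follows Cheeger, Naber, and Valtorta \cite{CNV}. The subdivision into boxes
with smaller doubling exponent is modeled on \cite{Log,Tol,LMNN,Gal}.

\subsection{Related problems}
Boundary unique continuation is often stated for the normal derivative. In our
setting this derivative can degenerate even for positive solutions, because
caloric measure may be singular on $\operatorname{Lip}(1,\frac12)$ graphs
\cite{KW}. The condition on $\psi$ that excludes this was found by Lewis and
Murray \cite{LM}. We do not need it, since we compare $u$ with other solutions
and not with the distance to $\Sigma$.

In the interior elliptic theory, Teng, Wang, and Zhu \cite{TWZ} recently obtained
the sharp dimension for propagation of smallness of gradients. They also combine
a Carleman estimate with a count of cubes of nearly maximal frequency.

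We do not treat large $\eps$. We also do not decide whether the loss $1-\beta$ is
necessary for fixed $\eps>0$, or whether $\Gamma(u)$ has locally finite
$n$-dimensional measure in parabolic $C^1$ domains.

\subsection{Structure of the paper}
\begin{itemize}
\item Sections~\ref{sec:not} and~\ref{sec:reg} contain the notation, some known
facts, and the definition of regular boundary points.
\item In Section~\ref{sec:box} we introduce admissible boxes and their limit
profiles. The proof of the weighted estimate stated there is postponed to
Appendix~\ref{sec:app}.
\item In Sections~\ref{sec:freq} and~\ref{sec:high} we construct the frequency
of a limit profile and estimate the set where it is not small.
\item In Section~\ref{sec:sub} we return to the solution and subdivide an
admissible box into smaller ones.
\item Sections~\ref{sec:dim} and~\ref{sec:meas} contain the main theorems.
\end{itemize}

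\section{Notation and preliminaries}\label{sec:not}

\subsection{Notation}
For $X=(x,t)$, $x=(x',x_n)$, we let
\begin{alignat*}{2}
\pi(X)&=(x',t)&\qquad&\text{(projection)}\\
d(X)&=x_n-\psi(x',t)&&\text{(height above $\Sigma$)}\\
Q_r(X)&=B_r(x)\times(t-r^2,t+r^2)&&\text{(parabolic cylinder)}.
\end{alignat*}
We write $Q_r=Q_r(0)$, and $Q'_r$ denotes a cylinder in $\R^{n-1}\times\R$. The
symbols $\nabla$ and $\Delta$ act on the space variables. Distances and
dimensions in space-time refer to the parabolic metric unless we call them
Euclidean. In $\Omega$, the height $d$ is comparable to the distance to $\Sigma$.
A \emph{parabolic cube} of side $r$ in $\R^{n-1}\times\R$ has spatial sides $r$
and time side $r^2$. The Lebesgue outer measure of $E\subset\R^{n-1}\times\R$ is
$|E|$.

We always assume $\eps\leq1/100$ and extend solutions by zero. Thus
$u\in\Sol_\eps(D)$ means that $u$ is continuous in $D$, caloric in $D\cap\Omega$,
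and zero in $D\setminus\Omega$, for some $\psi$ satisfying \eqref{eq:lip}. These
classes are preserved by translations and parabolic dilations.

\subsection{Known results}
If $u\in\Sol_\eps(D)$, then $|u|$ is subcaloric in $D$. In particular,
\begin{equation}\label{eq:locmax}
\sup_{Q_r(X)}|u|\leq Cr^{-(n+2)/2}\|u\|_{L_2(Q_{2r}(X))}
\quad\text{if }Q_{2r}(X)\subset D.
\end{equation}
The complement of $\Omega$ fills a fixed portion of every backward cylinder
centered on $\Sigma$. Hence $u$ satisfies local H\"older estimates across
$\Sigma$, uniformly in $\eps$, see \cite[Chapter~VI]{Lie}. Together with interior
estimates and reflection, this gives the following fact.

\begin{lemma}[Compactness]\label{lem:comp}
Let $D$ be a cylinder centered at $0$. Let $u_j\in\Sol_{\eps_j}(D)$ be locally
uniformly bounded, with $\eps_j\to0$ and $0\in\Sigma_j$. Then a subsequence
converges locally uniformly in $D$, and smoothly on compact subsets of
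$D\cap\{x_n>0\}$, to a function $U$ that vanishes for $x_n\leq0$. The odd
extension $\tilde U$ of $U|_{\{x_n\geq0\}}$ is caloric in $D$.\qed
\end{lemma}

The next lemma is \cite[Proposition~6.7]{DF}, combined with the three-ball
inequality for holomorphic functions along a chain of balls. It is needed only in
Section~\ref{sec:meas}.

\begin{lemma}[Zeros of analytic functions]\label{lem:DF}
Let $G\subset\R^n$ be a bounded connected open set, $K\subset G$ compact,
$B\subset G$ a ball, and $a>0$. Suppose that $f\not\equiv0$ is real on $G$ and
holomorphic in the $a$-neighborhood of $G$ in $\mathbb C^n$, where
$|f|\leq e^\Lambda\sup_B|f|$ with $\Lambda\geq1$. Then
\[
\cH^{n-1}(\{f=0\}\cap K)\leq C(G,K,B,a)\,\Lambda.
\]
\end{lemma}

\section{Regular boundary points}\label{sec:reg}

We say that $u\in\Sol_\eps(D)$ is \emph{flat} in $Q_r(P)\subset D$, where
$P=(x_P,t_P)\in\Sigma$, with slope $a\neq0$, if
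\[
\sup_{Q_r(P)}\big|u-a(x_n-x_{P,n})^+\big|<\delta_0|a|r.
\]
The constant $\delta_0$ is fixed in the following standard lemma.

\begin{lemma}[Preservation of flatness]\label{lem:flat}
There are dimensional constants $\theta\in(0,1/4]$, $\delta_0\in(0,\theta/2]$,
and $\eps_0>0$ with the following property. If $\eps\leq\eps_0$, $u$ is flat in
$Q_r(P_0)$, and $P\in\Sigma\cap Q_{r/2}(P_0)$, then $u$ is flat in
$Q_{\theta r}(P)$ with a slope of the same sign.
\end{lemma}

\begin{proof}
We may take $P_0=0$ and $r=a=1$. Suppose that the conclusion fails for $u_j$ at
$P_j\to P$, with $\eps_j\to0$, and let $U$ be given by Lemma~\ref{lem:comp}. The
function $w=\tilde U-x_n$ is caloric, odd in $x_n$, and bounded by $\delta_0$ in
$Q_1$. With $b=\partial_{x_n}w(P)$ we therefore have $|b|\leq C_n\delta_0$ and
$|w-bx_n|\leq C_n\delta_0\theta^2$ in $Q_\theta(P)$. Fix $\theta$ so that
$C_n\theta\leq1/4$, and then $\delta_0\leq\theta/2$ so that $C_n\delta_0\leq1/2$.
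For $a=1+b\geq1/2$ we get $|U-ax_n^+|\leq\delta_0a\theta/2$ in $Q_\theta(P)$.
Hence $u_j$ is flat in $Q_\theta(P_j)$ with slope $a$ for large $j$, a
contradiction.
\end{proof}

From now on $\eps\leq\eps_0$.

\begin{definition}[Regular and singular points]
A point $P\in D\cap\Sigma$ is \emph{regular} if $P\in Q_{r/2}(P_0)$ for some
cylinder $Q_r(P_0)$ in which $u$ is flat. The remaining points of $D\cap\Sigma$
form the relatively closed \emph{singular set} $\cS(u)$.
\end{definition}

\begin{proposition}\label{prop:reg}
Let $u$ be flat in $Q_r(P_0)$ with slope $a$, and let
$P\in\Sigma\cap Q_{r/2}(P_0)$. Then
\begin{enumerate}[label=\textup{\roman*)}]
\item $a\,u(x_P+he_n,t_P)>0$ for $0<h<\theta r$. In particular,
$\Gamma(u)\subset\cS(u)$.
\item If $v$ is any solution of \eqref{eq:heat}--\eqref{eq:dir} near $P$, then
$|v|\leq C|u|$ near $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
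Let $a>0$. By Lemma~\ref{lem:flat}, $u$ is flat in $Q_{\theta^kr}(P)$ with a
slope $a_k>0$ for every $k\geq1$. If $\theta^{k+1}r\leq h<\theta^kr$, then
$u(x_P+he_n,t_P)>a_k(h-\delta_0\theta^kr)>0$. This proves i). For ii), take $k$
so large that $v$ is defined and bounded in $Q_{\theta^kr}(P)$. For small $c>0$
both functions $u\pm cv$ are flat there with slope $a_k$. By i) they are positive
in $\Omega$ near $P$.
\end{proof}

\section{Admissible boxes and limit profiles}\label{sec:box}

A caloric function that grows by a factor $e^\lambda$ over a distance $R$ changes
by a comparable factor in time $R^2/\lambda$. The shape of our boxes reflects
this.

\begin{definition}[Admissible boxes]
A \emph{box} is a triple $\cB=(P,r,\lambda)$ with $P\in\Sigma$, $r>0$, and
$\lambda\geq1$. Its \emph{radius} is $R=\sqrt\lambda\,r$. We let
\[
\cC_a(\cB)=B_{aR}(x_P)\times(t_P-ar^2,t_P+ar^2)
\]
and define the \emph{cell} of $\cB$ by
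\[
I(\cB)=\Big\{(x',t)\ \Big|\ |x_i-x_{P,i}|\leq\frac R{4\sqrt n}\text{ for }i<n,\
|t-t_P|\leq\frac{r^2}4\Big\}.
\]
The box is \emph{admissible} for $u\in\Sol_\eps(D)$ if $\cC_{12}(\cB)\subset D$
and
\[
0<\sup_{\cC_{12}(\cB)}|u|\leq e^\lambda\sup_{\cC_1(\cB)}|u|.
\]
\end{definition}

\begin{lemma}\label{lem:start}
Every $P\in(D\cap\Sigma)\setminus\Sigma_0(u)$ is the center of admissible boxes
with arbitrarily large $\lambda$.
\end{lemma}

\begin{proof}
Fix $R$ with $\overline{Q_{12R}(P)}\subset D$. Since
$\sup_{B_R(x_P)}|u(\cdot,t_P)|>0$, the box $(P,R/\sqrt\lambda,\lambda)$ is
admissible for all large $\lambda$.
\end{proof}

Consider now solutions $u_j\in\Sol_{\eps_j}(D_j)$ and admissible boxes $\cB_j$
with
\begin{equation}\label{eq:seq}
\eps_j\to0,\qquad\lambda_j\to\infty.
\end{equation}
We normalize them so that $P_j=0$, $R_j=r_j^2=\lambda_j$, and
$\sup_{\cC_1(\cB_j)}|u_j|=1$. In the variables $(y,\tau)=(x,t)/\lambda_j$, the
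set $\cC_a(\cB_j)$ becomes $\cC_a=\{|y|<a,\ |\tau|<a\}$. The cell becomes a fixed
set $I$, and $\Sigma_j$ converges locally uniformly to $\{y_n=0\}$. Let
\[
\phi_j(y,\tau)=\lambda_j^{-1}\log|u_j(\lambda_jy,\lambda_j\tau)|\leq1
\quad\text{in }\cC_{12}.
\]
We apply the sequential compactness of $\Gamma$-convergence
\cite[Theorem~8.5]{DM} to $-\phi_j$. Over a subsequence, there is an upper
semicontinuous function $\phi:\cC_{12}\to[-\infty,1]$ such that, for each
$X\in\cC_{12}$,
\begin{align}
\limsup\phi_j(X_j)\leq\phi(X)&\quad\text{for every sequence }X_j\to X,
\label{eq:up}\\
\lim\phi_j(X_j)=\phi(X)&\quad\text{for some sequence }X_j\to X.\label{eq:low}
\end{align}
We call such a $\phi$ a \emph{limit profile}. By \eqref{eq:up},
$\limsup\max_\cK(\phi_j-\Phi)\leq\max_\cK(\phi-\Phi)$ for compact $\cK$ and
continuous $\Phi$. In particular,
\begin{equation}\label{eq:nontriv}
\max_{\overline{\cC_1}}\phi\geq0.
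\end{equation}
By \eqref{eq:low}, $\phi=-\infty$ for $y_n<0$.

Limit profiles obey two comparison principles. The first is elementary.

\begin{lemma}[Forward estimate]\label{lem:fwd}
Let $\overline{B_\varrho(y_0)}\times[\tau_*,\tau_*+2s]\subset\cC_{12}$ and
$m\geq1-\varrho^2/(8s)$. Suppose that $\tau_j\to\tau_*$ and that
\[
\phi_j(y,\tau_j)\leq m+\frac{|y-y_0|^2}{8s}+o(1)\quad\text{uniformly for }
|y-y_0|\leq\varrho.
\]
Then
\[
\phi(y,\tau)\leq m+\frac{|y-y_0|^2}{4(\tau_*+2s-\tau)}\quad\text{for }
|y-y_0|\leq\varrho,\ \tau_*<\tau<\tau_*+2s.
\]
\end{lemma}

\begin{proof}
The function $e^{\lambda_j\phi_j}$ is a subsolution of
$\partial_\tau w=\lambda_j^{-1}\Delta w$, and
\[
\Big(\frac{2s}{\tau_j+2s-\tau}\Big)^{n/2}
\exp\Big[\lambda_j\Big(m+o(1)+\frac{|y-y_0|^2}{4(\tau_j+2s-\tau)}\Big)\Big]
\]
is a solution. The solution is the larger of the two at $\tau=\tau_j$ and, since
$\phi_j\leq1$, for $|y-y_0|=\varrho$. The maximum principle and \eqref{eq:low}
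give the claim for $|y-y_0|<\varrho$. For $|y-y_0|=\varrho$ it follows from
$\phi\leq1$.
\end{proof}

For the second, fix $(y_0,\tau_0)$ with $y_{0,n}\geq0$. Given $b\in\R$ and a
smooth function $k$, consider for $\tau<\tau_0$ the weight
\begin{equation}\label{eq:weight}
\Phi=\frac{|z|^2}8+bz_n+k(\sigma),\qquad
s=\tau_0-\tau,\quad z=\frac{y-y_0}{\sqrt s},\quad\sigma=\log s.
\end{equation}
We say that $\Phi$ is a \emph{barrier} on a compact set
$\cK\subset\cC_{12}\cap\{\tau<\tau_0\}$ if
\begin{equation}\label{eq:barrier}
k''(\sigma)<\frac{bz_n}4\ \text{ on }\cK,\qquad\text{and either }b<0\text{ or }
\cK\subset\{y_n>0\}.
\end{equation}

\begin{proposition}[Estimate with Gaussian weights]\label{prop:carl}
Let $\zeta\in C_0^\infty(\cC_{12}\cap\{\tau<\tau_0\})$, and let $\Phi$ be a
barrier on $\supp\zeta$. Let $\cA\subset\cC_{12}\cap\{\tau<\tau_0\}$ be a compact
neighborhood of $\supp\nabla_{y,\tau}\zeta$, and let $\cK_1$ be a compact subset
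of the interior of $\{\zeta=1\}$. There is $C$ such that, for all sufficiently
small $\eps$ and large $\lambda$, every $u\in\Sol_\eps(\lambda\cC_{12})$ with
$0\in\Sigma$ satisfies
\[
\sup_{\cK_1}e^{-\lambda\Phi}|u(\lambda\,\cdot)|\leq
C\lambda^{(n+2)/2}\sup_{\cA}e^{-\lambda\Phi}|u(\lambda\,\cdot)|.
\]
The constant and both thresholds depend only on $n$, $\Phi$, $\zeta$, $\cA$, and
$\cK_1$.
\end{proposition}

The proof is given in Appendix~\ref{sec:app}.

\begin{corollary}[Maximum principle]\label{cor:mp}
If $\phi$ is a limit profile and $\Phi$ is a barrier on $\cK$, then
$\max_\cK(\phi-\Phi)=\max_{\partial\cK}(\phi-\Phi)$.
\end{corollary}

\begin{proof}
Suppose that $\max_{\partial\cK}(\phi-\Phi)<m<\max_\cK(\phi-\Phi)$. The set
$\cK_0=\cK\cap\{\phi-\Phi\geq m\}$ is compact and lies in the interior of $\cK$.
Choose $\zeta$ supported in the interior of $\cK$ and equal to $1$ near a compact
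neighborhood $\cK_1$ of $\cK_0$, and choose $\cA\subset\cK\setminus\cK_0$. Apply
Proposition~\ref{prop:carl} to $u_j$, take logarithms, and divide by $\lambda_j$.
By \eqref{eq:up} and \eqref{eq:low} we obtain
$\max_{\cK_0}(\phi-\Phi)\leq\max_\cA(\phi-\Phi)<m$, a contradiction.
\end{proof}

\section{The frequency function}\label{sec:freq}

Let $\phi$ be a limit profile and let $P=(y_P,\tau_P)\in\overline{\cC_1}$, with
$y_{P,n}\geq0$. For $0<s\leq6$ define
\[
H_P(s)=\max_{|y-y_P|\leq10}\Big[\phi(y,\tau_P-s)-\frac{|y-y_P|^2}{8s}\Big],
\qquad\mu(s)=1-\frac{25}{2s}.
\]
The function $H_P$ replaces the logarithm of the Gaussian $L_2$ norm in Poon's
formula. The truncation term $\mu$ bounds the expression in brackets for
$|y-y_P|=10$.

\begin{theorem}[Monotonicity of the frequency]\label{thm:freq}
The function $H_P$ is a finite, nondecreasing, convex function of $\log s$. Thus
the \emph{frequency} $N(P,s)=sH_P'(s+)$ is nondecreasing in $s$. Moreover, for
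$0<s\leq3$ and $|y-y_P|\leq10$ we have:
\begin{enumerate}[label=\textup{\roman*)}]
\item $H_P(s)>-2+5\log(s/3)$, $\ H_P(2s)-H_P(s)\leq2$, and $0\leq N(P,s)\leq3$;
\item $\displaystyle\phi(y,\tau)\leq H_P(s)+\frac{|y-y_P|^2}{4(s+\tau_P-\tau)}$
for $|\tau-\tau_P|<s$;
\item $\displaystyle\phi(y,\tau_P-s)-\frac{|y-y_P|^2}{8s}\leq
H_P(2s)-\frac{|y-y_P|^2}{24s}$.
\end{enumerate}
In particular, any point $y$ at which $H_P(s)$ is attained satisfies
\begin{equation}\label{eq:argmax}
|y-y_P|^2\leq24s\big(H_P(2s)-H_P(s)\big)\leq48s.
\end{equation}
\end{theorem}

\begin{proof}
We write $H=H_P$.

\step1 By Lemma~\ref{lem:fwd} with $\varrho=10$, inequality ii) holds for all
$s\leq6$ with $\max\{H,\mu\}$ in place of $H$. For $3\leq s\leq6$ we evaluate it
at a point of $\overline{\cC_1}$ where $\phi\geq0$, see \eqref{eq:nontriv}. There
$|y-y_P|\leq2$ and $s+\tau_P-\tau\geq1$, so $\max\{H(s),\mu(s)\}\geq-1$. Since
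$\mu(6)<-1$, we obtain
\begin{equation}\label{eq:H36}
\mu(s)<-1\leq H(s)\leq1,\qquad3\leq s\leq6.
\end{equation}

\step2 Let $\ell$ be an affine function of $\log s$ and let $0<s_1<s_2\leq6$. On
the set $\{|y-y_P|\leq10,\ s_1\leq\tau_P-\tau\leq s_2\}$, the weight
\eqref{eq:weight} centered at $P$, with $k=\ell-\eta\sigma^2$ and $b=-\eta^2$, is
a barrier for small $\eta>0$. We apply Corollary~\ref{cor:mp} and let $\eta\to0$.
This gives
\begin{equation}\label{eq:chord}
\max_{[s_1,s_2]}(H-\ell)\leq\max\Big\{(H-\ell)(s_1),\ (H-\ell)(s_2),\
\max_{[s_1,s_2]}(\mu-\ell)\Big\}.
\end{equation}

\step3 Take $\ell(s)=-2+5\log(s/3)$. Then $\ell>\mu$ for all $s>0$, because
\[
s\big(3+5\log(3/s)\big)\leq15e^{-2/5}<25/2.
\]
Also, $\ell(6)>1\geq H(6)$ and $\ell(3)<H(3)$. If $H(s_1)\leq\ell(s_1)$ for some
$s_1<3$, then \eqref{eq:chord} with $s_2=6$ gives $H(3)\leq\ell(3)$, which is
false. Hence $H>\ell$ on $(0,3]$. Together with \eqref{eq:H36}, this shows that
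$H>\mu$ on $(0,6]$. In particular, ii) holds for all $s\leq6$.

\step4 Now let $\ell$ agree with $H$ at $s_1$ and $s_2$. Since $\mu<H$, the last
term in \eqref{eq:chord} is strictly smaller than the left-hand side. Therefore
$H\leq\ell$ on $[s_1,s_2]$, which proves convexity. Inequality ii) at
$\tau=\tau_P-s'$ gives $H(s')\leq H(s)$ for $s'<s$. The same inequality with $2s$
in place of $s$, at $\tau=\tau_P-s$, gives iii). Finally, for $s\leq3$, convexity
and \eqref{eq:H36} give $H(2s)-H(s)\leq H(6)-H(3)\leq2$ and
$N(P,s)\leq2/\log2<3$.
\end{proof}

We draw two consequences for the solutions themselves.

\begin{lemma}[Lower bound on time slices]\label{lem:slice}
There is $C=C(n)$ such that, if $\eps\leq1/C$ and $\cB=(P,r,\lambda)$ is
admissible with $\lambda\geq C$, then
\[
\sup_{B_{R/4}(x_P+Re_n/2)}|u(\cdot,t)|\geq e^{-C\lambda}\sup_{\cC_{12}(\cB)}|u|
\quad\text{for }|t-t_P|\leq r^2/4.
\]
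\end{lemma}

\begin{proof}
Otherwise there are a sequence as in \eqref{eq:seq} and times
$\tau_j\to\tau_*\in[-1/4,1/4]$ such that $\phi_j(\cdot,\tau_j)\to-\infty$
uniformly in $B_{1/4}(y_0)$, where $y_0=e_n/2$. For small $s$ we apply
Lemma~\ref{lem:fwd} with $\varrho=1/5$ and $m=1-\varrho^2/(8s)$. It gives
\[
\phi(y,\tau_*+s/2)-\frac{|y-y_0|^2}{4s}\leq m
\]
for $|y-y_0|\leq\varrho$. The same holds for $\varrho<|y-y_0|\leq10$, since
$\phi\leq1$. Thus $H_{(y_0,\tau_*+s)}(s/2)\leq1-\varrho^2/(8s)$. For small $s$
this contradicts Theorem~\ref{thm:freq}~i).
\end{proof}

We identify $\{y_n=0\}$ with $\R^{n-1}\times\R$ and let
$\Pi=\overline{\cC_1}\cap\{y_n=0\}$. Note that $I\subset\Pi$.

\begin{lemma}[Smaller admissible boxes]\label{lem:child}
Let $\phi$ be the limit profile of $(u_j,\cB_j)$. Let $0<\rho\leq1/2$ and
$\Lambda>0$ satisfy $512\rho^2/\Lambda\leq3$. Suppose that
\[
I_*=\Big\{|y_i-y_{*,i}|\leq\frac\rho{4\sqrt n}\text{ for }i<n,\
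|\tau-\tau_*|\leq\frac{\rho^2}{4\Lambda}\Big\}\subset I
\]
contains a point $P$ with
\begin{equation}\label{eq:crit}
N(P,512\rho^2/\Lambda)\leq\Lambda/40.
\end{equation}
Then, for large $j$, the box with cell $\lambda_jI_*$, radius $\rho R_j$, and
parameter $\Lambda\lambda_j$ is admissible for $u_j$. Condition \eqref{eq:crit}
always holds when $\Lambda=128$.
\end{lemma}

\begin{proof}
Let $s_1=\rho^2/(2\Lambda)$ and $s_2=2^{10}s_1$. In the variables $(y,\tau)$, the
cylinders $\cC_a$ of the new box converge to
\[
\cC_a^*=\{|y-y_*|<a\rho,\ |\tau-\tau_*|<a\rho^2/\Lambda\}.
\]
Let $H_P(s_1)$ be attained at $y$. By \eqref{eq:argmax} and \eqref{eq:crit},
\[
|y-y_P|^2\leq24s_1\,\frac{\Lambda\log2}{40}<\frac{\rho^2}4.
\]
So $(y,\tau_P-s_1)$ lies in the open set $\cC_1^*$, and $\phi\geq H_P(s_1)$ at
this point. On the other hand, the compact set
$\{|y-y_P|\leq13\rho,\ |\tau-\tau_P|\leq13\rho^2/\Lambda\}\subset\cC_{12}$ is a
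neighborhood of $\overline{\cC_{12}^*}$. On this set Theorem~\ref{thm:freq}~ii)
and \eqref{eq:crit} give
\[
\phi\leq H_P(s_2)+\frac{169}{4\cdot499}\Lambda\leq
H_P(s_1)+\frac\Lambda5+\frac\Lambda{10}.
\]
By \eqref{eq:up} and \eqref{eq:low}, the suprema of $\phi_j$ over the two
cylinders of the new box differ by less than $\Lambda$ for large $j$. This is the
required inequality. The last assertion follows from $N\leq3$.
\end{proof}

\section{Points of positive frequency}\label{sec:high}

In this section we show that the part of $\Pi$ where the frequency is not small
has codimension one, uniformly over all limit profiles.

\begin{theorem}[Size of the set of positive frequency]\label{thm:high}
For $c,\gamma\in(0,1)$ there is $C=C(n,c,\gamma)$ such that every limit profile
satisfies
\[
\big|\{P\in\Pi\mid N(P,s)\geq c\}\big|\leq Cs^{\gamma/2},\qquad0<s\leq1.
\]
\end{theorem}

The proof rests on the following lemma.

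\begin{lemma}[Sets of nearly constant frequency]\label{lem:pinch}
Let $c\in(0,1)$. There is $C_1=C_1(n,c)\geq1$ such that, for every
$\rho\in(0,1/2]$, one can find $S>1$ and $\delta>0$, depending on $n,c,\rho$,
with the following property. Let $F\subset\Pi$ lie in a parabolic cube of side
$r$, where $Sr^2\leq1/2$. Suppose that for some $\nu\in[c,3]$
\[
|N(P,s)-\nu|\leq\delta\quad\text{for }P\in F,\ r^2\leq s\leq Sr^2.
\]
Then $F$ meets at most $C_1\rho^{-n}$ cubes of any grid of parabolic cubes of
side $\rho r$.
\end{lemma}

\begin{proof}
The family \eqref{eq:weight} is invariant under parabolic dilations, so we may
rescale to $r=1$. The balls in Theorem~\ref{thm:freq} then have radius at least
$10\sqrt{2S}$, and for large $S$ they contain all points used below. Put
\[
\eta=\sqrt c/9,\qquad T=3/\sqrt\eta,\qquad\sigma_0=T+1,
\]
and assume $S\geq e^{2T+2}$. All constants $C$ depend only on $n$ and $c$.

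\step1 Let $P,P'\in F$ and let $H_P(S)$ be attained at $y$. By
\eqref{eq:argmax}, $|y-y_P|\leq7\sqrt S$. We use the point $(y,\tau_P-S)$ as a
competitor for $H_{P'}(S')$, where $S'=S+\tau_{P'}-\tau_P$. Since $|S'-S|\leq1$,
this gives $H_{P'}(S')\geq H_P(S)-CS^{-1/2}$. Since $N\leq3$, we also have
$|H_{P'}(S')-H_{P'}(S)|\leq C/S$. By symmetry,
$|H_P(S)-H_{P'}(S)|\leq CS^{-1/2}$. Hence there is a constant $c_0$, common to
all $P\in F$, such that
\begin{equation}\label{eq:common}
|H_P(s)-c_0-\nu\log s|\leq\omega:=CS^{-1/2}+\delta\log S,\qquad1\leq s\leq S.
\end{equation}
We choose $S$, and then $\delta$, so that $\omega\leq\min\{\rho,1/10\}$. Define
\[
\Phi_P(y,\tau)=c_0+\nu\log(\tau_P-\tau)+\frac{|y-y_P|^2}{8(\tau_P-\tau)}.
\]
Then $\phi\leq\Phi_P+\omega$ for $P\in F$ and $1\leq\tau_P-\tau\leq S$.

\step2 Fix $P\in F$ and use the variables $s,z,\sigma$ of \eqref{eq:weight}
centered at $P$. We claim that there is a point $X$ with
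\begin{equation}\label{eq:contact}
|z|\leq10,\quad|\sigma-\sigma_0|\leq T,\quad0\leq z_n\leq9\eta,\quad
\phi(X)\geq\Phi_P(X)-15\omega.
\end{equation}
To see this, let
\[
\Phi=\Phi_P+2\omega\big(z_n+\eta(\sigma-\sigma_0)^2\big),
\]
and let $M$ be the maximum of $\phi-\Phi$ on
$\cK_0=\{|z|\leq10,\ |\sigma-\sigma_0|\leq T\}$. Recall that $\phi=-\infty$ for
$z_n<0$. At a point where $H_P(e^{\sigma_0})$ is attained we have $|z|\leq7$, so
$M\geq-15\omega$ by \eqref{eq:common}. For $|\sigma-\sigma_0|=T$ we have
$\phi-\Phi\leq\omega-18\omega<M$. For $|z|=10$, parts i) and iii) of
Theorem~\ref{thm:freq} give $\phi-\Phi\leq\omega+2-100/24<M$.

The weight $\Phi$ has $b=2\omega$ and $k''=4\omega\eta$. It is therefore a
barrier on $\cK_0\cap\{z_n\geq9\eta\}$. By Corollary~\ref{cor:mp}, if $M$ is
attained in this set, then it is also attained on the face $z_n=9\eta$. In every
case, $M$ is attained at a point $X$ with $0\leq z_n\leq9\eta$. Since
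$\Phi(X)\geq\Phi_P(X)$, this proves \eqref{eq:contact}.

\step3 Keep $X$ fixed and regard $\Phi_{P'}(X)$ as a function of $P'$ in the unit
cube containing $F$. Its Euclidean second derivatives are bounded by $C$. Its
gradient at $P'=P$ is
\[
\Big(-\frac{z'}{4\sqrt s},\ \frac{\nu-|z|^2/8}s\Big).
\]
We have $z_n^2\leq81\eta^2=c\leq\nu$. So either $|z'|^2\geq\nu$ or
$|z|^2\leq2\nu$. In both cases the gradient has length at least $1/C$. Let $e_P$
be its direction. By (1$^\circ$) and \eqref{eq:contact},
\[
\Phi_{P'}(X)\geq\phi(X)-\omega\geq\Phi_P(X)-16\omega\quad\text{for all }P'\in F.
\]
Taylor's formula now gives, in the Euclidean norm,
\begin{equation}\label{eq:oneside}
e_P\cdot(P'-P)\geq-C_2\big(|P'-P|^2+\rho\big),\qquad P,P'\in F,
\end{equation}
with $C_2=C_2(n,c)$.

\step4 Divide $F$ into a number of parts depending only on $n$ and $c$, so that
each part has Euclidean diameter at most $1/(8C_2)$ and $|e_P-e|\leq1/8$ on it
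for some unit vector $e$. For two points of the same part, we apply
\eqref{eq:oneside} in both orders and obtain
\[
|e\cdot(P'-P)|\leq\tfrac14|P'-P|+C_2\rho.
\]
Thus two points whose projections on $e^\perp$ are within $\rho$ of each other
are themselves within $C\rho$. Since $e^\perp$ has dimension $n-1$, the set $F$
is covered by $C\rho^{1-n}$ Euclidean balls of radius $C\rho$. Each of these
meets at most $C\rho^{-1}$ cubes of the grid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Choose $\rho\leq1/2$ such that $1/\rho$ is an integer and
$C_1\rho\leq\rho^{(1+\gamma)/2}$. Take $S$ and $\delta$ from
Lemma~\ref{lem:pinch}, and an integer $m$ with $\rho^{-2m}\geq S$. By the
monotonicity of $N$, it suffices to consider $s=\rho^{2l}$ with $l$ an integer.

To each $P$ with $N(P,\rho^{2l})\geq c$ we assign the sequence
\[
a_i=\lfloor N(P,\rho^{2i})/\delta\rfloor,\qquad i=0,\dots,l.
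\]
It is nonincreasing, with values in $[0,3/\delta]$. So there are at most
$(l+2)^{3/\delta+1}$ such sequences. Fix one, and let $F$ be the set of points to
which it is assigned.

We count the cubes that meet $F$ in nested grids of sides $\rho^i$. If $i>m$ and
$a_i=a_{i-m}$, then Lemma~\ref{lem:pinch} applies to the part of $F$ in any cube
of side $\rho^i$, with $\nu=\max\{c,\delta a_i\}$. Passing to the next grid then
multiplies the count by at most $C_1\rho^{-n}$. There are at most
$m+1+3m/\delta$ other indices $i$, and for these the factor is at most
$\rho^{-n-1}$. Hence
\[
|F|\leq C(C_1\rho^{-n})^l\rho^{l(n+1)}\leq C\rho^{l(1+\gamma)/2}.
\]
Summing over the sequences gives the bound $C\rho^{l\gamma}$.
\end{proof}

\section{Subdivision of admissible boxes}\label{sec:sub}

Given $\beta\in(0,1)$ and $q\geq1$, we define the \emph{weight} of a box by
\[
W(\cB)=\lambda^qr^{-\beta}|I(\cB)|.
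\]

\begin{proposition}[Subdivision]\label{prop:sub}
For every $\beta\in(0,1)$ there are $q,\lambda_1\geq1$ and $\rho_0,\eps_1>0$,
depending only on $n$ and $\beta$, with the following property. If
$\eps\leq\eps_1$ and $\cB=(P,r,\lambda)$ is admissible with
$\lambda\geq\lambda_1$, then there is a finite, possibly empty, family of
admissible boxes $\cB'=(P',r',\lambda')$ such that:
\begin{enumerate}[label=\textup{\roman*)}]
\item $\lambda'\geq\lambda_1$, $\ \rho_0r\leq r'\leq r/2$, and
$\rho_0R\leq R'\leq R/2$;
\item $\sum W(\cB')\leq\frac12W(\cB)$;
\item every $(x,t)\in\Sigma$ whose projection lies in
$I(\cB)\setminus\bigcup I(\cB')$ is regular, and $u(x+he_n,t)\neq0$ for
$0<h<\rho_0R$.
\end{enumerate}
Moreover, Lemma~\ref{lem:slice} applies to all such boxes.
\end{proposition}

\begin{proof}
\step1 \emph{Choice of the constants.} Let $\gamma=(1+\beta)/2$ and
$\vartheta=(\gamma-\beta)/14$. Fix $L=2^a$ with an integer $a\geq2/\vartheta$.
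For a large integer $p$ put
\[
\rho=2^{-p},\qquad q=\vartheta p.
\]
We require $q\geq1$ and $512L\rho^2\leq1$. One more condition on $p$ appears in
the next step.

\step2 \emph{Large $\lambda$.} Let $\phi$ be the limit profile of a sequence as
in \eqref{eq:seq}. Partition $I$ into cells $I_*$ as in Lemma~\ref{lem:child},
with $\Lambda=1/L$. Call a cell good if it contains a point satisfying
\eqref{eq:crit}. The other cells lie in the set
\[
\{P\in\Pi\mid N(P,512L\rho^2)\geq1/(40L)\}.
\]
By Theorem~\ref{thm:high}, their total measure is at most $C\rho^\gamma|I|$, with
$C$ depending only on $n$ and $\beta$. We cut each of them in time into $128L$
cells with $\Lambda=128$.

By Lemma~\ref{lem:child}, for large $j$ all the resulting cells belong to
admissible boxes. These boxes have
\[
R'=\rho R,\qquad\lambda'=\Lambda\lambda,\qquad r'=\rho r/\sqrt\Lambda,
\]
and their cells cover $I(\cB_j)$. Furthermore,
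\[
\frac{\sum W(\cB')}{W(\cB_j)}\leq L^{-q}\rho^{-1}+C\,128^{q+1}\rho^{\gamma-\beta}
\leq2^{-p}+128\,C\,2^{-7\vartheta p}.
\]
We fix $p$ so that the right-hand side is at most $1/2$.

Every sequence as in \eqref{eq:seq} has a subsequence with a limit profile.
Arguing by contradiction, we thus find $\lambda_1$ and $\eps_1$ such that this
subdivision exists whenever $\lambda\geq\lambda_1$ and $\eps\leq\eps_1$. We
choose them so that Lemma~\ref{lem:slice} also applies. For
$\lambda\geq L\lambda_1$ the subdivision satisfies i) and ii) with
$\rho_0=\rho/12$, and iii) is vacuous.

\step3 \emph{Bounded $\lambda$: the limit.} It remains to treat
$\lambda_1\leq\lambda\leq L\lambda_1$. Suppose that for each $j$ the statement
fails with $\eps_1=\rho_0=1/j$, for some $u_j$ and $\cB_j$. Normalize so that
$P_j=0$, $r_j=1$, and $\sup_{\cC_1(\cB_j)}|u_j|=1$. Over a subsequence,
$\lambda_j\to\lambda$, and $u_j\to U$ in $\cC_{11}((0,1,\lambda))$ as in
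Lemma~\ref{lem:comp}. For large $j$ the cells $I(\cB_j)$ lie in
\[
I'=\{|x'|\leq\sqrt\lambda,\ |t|\leq1/4\}.
\]

By Lemma~\ref{lem:slice}, $\tilde U(\cdot,t)\not\equiv0$ for $|t|\leq1/4$. This
function is analytic in $x$, so at each point of $I'$ some spatial derivative of
$\tilde U$ is nonzero. By the compactness of $I'$ and interior estimates, there
are $m$ and $c>0$ such that
\begin{equation}\label{eq:finite}
\sup_{Q_\varrho(P)}|U|\geq c\varrho^m,\qquad P\in I',\quad0<\varrho\leq1.
\end{equation}

Let $f=\partial_{x_n}\tilde U|_{\{x_n=0\}}$. On $\{x_n=0\}$ we have
\[
\partial_{x_n}^{2i}\tilde U=0,\qquad
\partial_{x_n}^{2i+1}\tilde U=(\partial_t-\Delta_{x'})^if.
\]
Hence $f$ vanishes to finite order at each point of $I'$. At each point of the
compact set $F=I'\cap\{f=0\}$, some derivative of $f$ therefore vanishes and has
nonzero gradient in $(x',t)$. So $F$ lies in countably many smooth hypersurfaces
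of $\R^{n-1}\times\R$. A compact piece of such a hypersurface is covered by
$O(\varrho^{-n})$ parabolic cubes of side $\varrho$. Thus $F$ has Hausdorff
dimension at most $n$.

\step4 \emph{Bounded $\lambda$: the new boxes.} Since $n+1-\gamma>n$, we can
cover $F$ by finitely many open cylinders $Q'_{\varrho_i}(\xi_i)$, $\xi_i\in F$,
with $\sum\varrho_i^{n+1-\gamma}$ as small as we wish. Let $\cB'_i$ be the box
centered at the point of $\Sigma_j$ above $\xi_i$, with
\[
r'=3\varrho_i,\qquad\lambda'=(m+1)\log(1/\varrho_i).
\]
If the $\varrho_i$ are small, then $Q'_{\varrho_i}(\xi_i)\subset I(\cB_i')$ and
$\cC_{12}(\cB_i')\subset\cC_2(\cB_j)$. Moreover, i) holds for large $j$. By
\eqref{eq:finite} and the bound $|u_j|\leq e^{L\lambda_1}$, these boxes are
admissible for large $j$. Also,
\[
W(\cB_i')\leq C\big(\log(1/\varrho_i)\big)^{q+(n-1)/2}\varrho_i^{n+1-\beta}
\leq C\varrho_i^{n+1-\gamma},
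\]
with $C$ independent of the cover. So we can arrange ii).

At each point $\xi$ of the compact set
$I'\setminus\bigcup Q'_{\varrho_i}(\xi_i)$ we have $f(\xi)\neq0$, and
$U=f(\xi)x_n^++O(\varrho^2)$ in $Q_\varrho(\xi)$. So for a small $\varrho$ and
all large $j$, the function $u_j$ is flat in the cylinder of radius $\varrho$
centered at the point of $\Sigma_j$ above $\xi$. Finitely many of the sets
$Q'_{\varrho/4}(\xi)$ cover this compact set. By Proposition~\ref{prop:reg},
property iii) holds for large $j$. This contradicts the choice of $u_j$.
\end{proof}

\section{Boundary nodal set: Dimension}\label{sec:dim}

\begin{theorem}[Dimension of the singular set]\label{thm:dim}
For every $\beta\in(0,1)$ there is $\eps(n,\beta)>0$ with the following property.
Let $u\in\Sol_\eps(D)$ with $\eps\leq\eps(n,\beta)$. Then every point of
$(D\cap\Sigma)\setminus\Sigma_0(u)$ has a neighborhood $O$ such that, for some
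constant $C$,
\begin{equation}\label{eq:mink}
\big|\{\xi\mid\dist(\xi,\pi(\cS(u)\cap O))<\delta\}\big|\leq C\delta^\beta,
\qquad0<\delta<1.
\end{equation}
In particular, $\cS(u)\cap O$ and its subset $\Gamma(u)\cap O$ have upper
Minkowski dimension at most $n+1-\beta$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:start}, the given point is the center of an admissible box
$\cB_0$ with $\lambda\geq\lambda_1$. Let $R_0$ be its radius and let
\[
O=\{X\mid\pi(X)\in I(\cB_0),\ |d(X)|<R_0\}.
\]
Repeated application of Proposition~\ref{prop:sub} produces a tree $\mathcal T$
of admissible boxes with root $\cB_0$ and
\begin{equation}\label{eq:tree}
\sum_{\cB\in\mathcal T}W(\cB)\leq2W(\cB_0).
\end{equation}
Given a small $\delta$, stop along each branch at the first box with
$r\leq\delta$. The stopping boxes have $r\geq\rho_0\delta$. By property iii),
their cells cover $\pi(\cS(u)\cap O)$. Each such cell has spatial sides at least
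$c\delta$ and time side at least $c\delta^2$. Its $\delta$-neighborhood therefore
has measure at most
\[
C|I(\cB)|\leq C\delta^\beta W(\cB).
\]
Summing and using \eqref{eq:tree}, we obtain \eqref{eq:mink}. The last assertion
follows because $\pi$ is bi-Lipschitz on $\Sigma$.
\end{proof}

We say that a boundary is of \emph{parabolic class $C^1$} if, for every $\eps>0$,
it agrees near each of its points, after a rotation in $x$, with a graph
satisfying \eqref{eq:lip}. This includes graphs with $\nabla_{x'}\psi$ continuous
and $|\psi(x',t)-\psi(x',s)|=o(|t-s|^{1/2})$ locally uniformly.

\begin{corollary}[Optimal dimension]\label{cor:C1}
Let $u$ solve \eqref{eq:heat}--\eqref{eq:dir}, where $D\cap\Sigma$ is of
parabolic class $C^1$. For every compact
$K\subset(D\cap\Sigma)\setminus\Sigma_0(u)$, the set $\Gamma(u)\cap K$ has upper
Minkowski dimension at most $n$. For almost every $t$, its slice at time $t$ has
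upper Minkowski dimension at most $n-2$. Both bounds are attained by $u=x_1x_n^+$.
\end{corollary}

\begin{proof}
For each $\beta<1$, cover $K$ by finitely many neighborhoods as in
Theorem~\ref{thm:dim}. This gives the first bound. In one such neighborhood, let
$m_i(t)$ be the measure in $\R^{n-1}$ of the $2^{-i}$-neighborhood of the
projected slice. By \eqref{eq:mink}, $\sum_i2^{i\beta'}m_i(t)$ is integrable in
$t$ for every $\beta'<\beta$. So almost every slice has dimension at most
$n-1-\beta$. We conclude by letting $\beta\to1$ along a sequence.
\end{proof}

\begin{corollary}[Unique continuation from thin sets]\label{cor:uc}
Let $\eps\leq\eps(n,\beta)$. Let $u$ and $v$ solve
\eqref{eq:heat}--\eqref{eq:dir}, with $v>0$ in $D\cap\Omega$. Suppose that
\[
\liminf_{\Omega\ni X\to P}\frac{|u(X)|}{v(X)}=0\quad\text{for every }
P\in E\subset D\cap\Sigma.
\]
Then $u(\cdot,t)$ vanishes identically near $x$ for all $(x,t)\in E$ outside a
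set of Hausdorff dimension at most $n+1-\beta$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:reg}~ii), $E\subset\cS(u)$. Countably many
neighborhoods as in Theorem~\ref{thm:dim} cover $E\setminus\Sigma_0(u)$.
\end{proof}

\section{Nodal set: Measure up to the boundary}\label{sec:meas}

\begin{theorem}[Finiteness of the nodal measure]\label{thm:meas}
After decreasing $\eps(n,\beta)$, the neighborhood $O$ in
Theorem~\ref{thm:dim} also has the following property. The slices
$Z_t=\{x\mid(x,t)\in Z(u)\cap O\}$ satisfy
\[
\int_\R\int_{Z_t}d(x,t)^{-\beta}\,d\cH^{n-1}(x)\,dt<\infty.
\]
Moreover, $\cH^{n-1}(Z_t)<\infty$ for all $t$ outside a set of zero
$\cH^{1-\beta/2}$ measure in $\R$.
\end{theorem}

\begin{proof}
We assume $\eps\leq\rho_0/100$. For a box $\cB$ of the tree $\mathcal T$, let
$J(\cB)$ be the time interval of its cell, and let
\[
G(\cB)=\{X\mid\pi(X)\in I(\cB),\ \rho_0R\leq d(X)<R\}.
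\]

\step1 The sets $G(\cB)$, $\cB\in\mathcal T$, cover $Z(u)\cap O$. Indeed, let
$X\in Z(u)$ satisfy $\pi(X)\in I(\cB)$ and $d(X)<R$. If $X\notin G(\cB)$, then
parts i) and iii) of Proposition~\ref{prop:sub} give a box $\cB'$ of the next
generation with $\pi(X)\in I(\cB')$ and $d(X)<\rho_0R\leq R'$. Since $R'\leq R/2$
and $d(X)>0$, this can happen only finitely many times.

\step2 We claim that
\begin{equation}\label{eq:zone}
\cH^{n-1}\big(\{x\mid(x,t)\in Z(u)\cap G(\cB)\}\big)\leq C\lambda R^{n-1},
\qquad t\in J(\cB),
\end{equation}
with $C=C(n,\beta)$. Normalize so that $P=0$, $R=1$, and
$\sup_{\cC_{12}(\cB)}|u|=1$. Then $r^2=1/\lambda$. Let
\[
G=\{|x|<2,\ x_n>\rho_0/4\},\qquad K=\{|x|\leq3/2,\ x_n\geq\rho_0/2\},\qquad
a=\rho_0/8.
\]
The slice of $G(\cB)$ lies in $K$. For $x_0\in G$, the function $u$ is caloric in
$B_a(x_0)\times(t-r^2,t]$.

Take a cutoff function $\zeta(x)$ supported in $B_a(x_0)$ and equal to $1$ on
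$B_{a/2}(x_0)$. Take also a cutoff function $\chi$ in time, equal to $0$ near
$t-r^2$ and to $1$ on $[t-r^2/2,t]$, with $|\chi'|\leq C\lambda$. Represent
$\zeta\chi u$ as the heat potential of $(\partial_t-\Delta)(\zeta\chi u)$, and
integrate by parts to remove $\nabla u$. This formula extends $u(\cdot,t)$
holomorphically to $\{w\in\mathbb C^n\mid|w-x_0|<a/8\}$. For
$y\in\supp\nabla\zeta$ we have $\operatorname{Re}\sum(w_i-y_i)^2\geq a^2/8$, so
the kernel and its gradient are bounded there. On $\supp\chi'$ the elapsed time
is at least $1/(2\lambda)$, so the kernel is at most $e^{C\lambda}$. Thus the
extension is bounded by $e^{C\lambda}$. Lemma~\ref{lem:slice} and
Lemma~\ref{lem:DF}, with $B=B_{1/4}(e_n/2)$, now give \eqref{eq:zone}.

\step3 Since $q\geq1$, we have $\lambda R^{n-1}r^{2-\beta}\leq CW(\cB)$. On
$G(\cB)$ we have $d\geq\rho_0r$. By \eqref{eq:zone} and \eqref{eq:tree}, the
integral in the theorem is at most
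\[
C\sum_{\cB\in\mathcal T}\lambda R^{n-1}r^{2-\beta}<\infty.
\]
Finally, $\cH^{n-1}(Z_t)\leq Cg(t)$, where
$g=\sum_{\cB\in\mathcal T}\lambda R^{n-1}\mathbf 1_{J(\cB)}$. Let $\mathfrak m$
be a measure on $\R$ that gives mass at most $\ell^{1-\beta/2}$ to each interval
of length $\ell$. The same sum bounds $\int g\,d\mathfrak m$. By Frostman's
lemma, the Borel set $\{g=\infty\}$ has zero $\cH^{1-\beta/2}$ measure.
\end{proof}

\appendix
\section{Estimate with Gaussian weights: Proof}\label{sec:app}

We prove Proposition~\ref{prop:carl} in the variables $X=(x,t)$, in which the
wavelength is of order one. Let $\tilde\psi$ be the convolution of $\psi$ with a
fixed mollifier supported in $Q'_1$. Then $|\tilde\psi-\psi|\leq2\eps$, and the
first and second derivatives of $\tilde\psi$ in $(x',t)$ are $O(\eps)$. For
$0<\eta<1/2$ and $\eps<\eta/4$ let
\[
\ell(X)=x_n-\tilde\psi(x',t)-\eta,\qquad\Omega'=\{\ell>0\}\subset\Omega.
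\]
The trace of $u$ on $\partial\Omega'$ is
\[
g(x',t)=u(x',\tilde\psi(x',t)+\eta,t).
\]
If $P$ is the point of $\Sigma$ above $(x',t)$, we put
$m(x',t)=\|u\|_{L_2(Q_2(P))}$.

\begin{lemma}[Smallness of the trace]\label{lem:trace}
For every $\delta\in(0,1/2)$ there is $\eta\in(0,\delta)$ such that, for all
sufficiently small $\eps$ and all $u\in\Sol_\eps(Q_2(P))$,
\[
|g|+|\nabla_{x',t}g|+|\nabla_{x',t}^2g|\leq\delta m\quad\text{at }\pi(P).
\]
\end{lemma}

\begin{proof}
Fix $\eta$, and suppose that the inequality fails for $u_j$ with $\eps_j\to0$,
$P=0$, and $\|u_j\|_{L_2(Q_2)}=1$. By \eqref{eq:locmax} and Lemma~\ref{lem:comp},
over a subsequence $g_j\to U(\cdot,\eta,\cdot)$ in $C^2$ near the origin. The
function $\tilde U$ is caloric and odd in $x_n$, and its $L_2$ norm is at most
$2$. So the left-hand side converges to a number not exceeding $C_n\eta$. This is
a contradiction if $C_n\eta<\delta$.
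\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:carl}]
Let $\Theta(X)=\lambda\Phi(X/\lambda)$ and $\zeta_\lambda(X)=\zeta(X/\lambda)$.
The quantities $s,z,\sigma$ are evaluated at $X/\lambda$. The first derivatives
of $\Theta$ are bounded near $\supp\zeta_\lambda$, uniformly in $\lambda$. The
constants $C$ and $\kappa>0$ below do not depend on $\delta$, $\eta$, $\eps$,
$\lambda$, or $u$.

\step1 \emph{The conjugated operator.} Put
\[
V=\Theta_t-|\nabla\Theta|^2,\qquad Y=\partial_t-2\nabla\Theta\cdot\nabla.
\]
Then $\mathsf L=e^{-\Theta}(\partial_t-\Delta)e^\Theta=\mathsf S+\mathsf A$,
where
\[
\mathsf S=-\Delta+V,\qquad\mathsf A=Y-\Delta\Theta=Y+\tfrac12\operatorname{div}Y.
\]
The spatial Hessian of $\Theta$ is $(4\lambda s)^{-1}$ times the identity. In the
variables $(z,\sigma)$ we have
\[
V=\frac1s\Big(\frac{|z|^2}{16}-k'-b^2\Big),\qquad
Y=-\frac1{\lambda s}\big(\partial_\sigma+2b\,\partial_{z_n}\big).
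\]
Therefore, by \eqref{eq:barrier},
\begin{equation}\label{eq:YV}
YV-\frac V{\lambda s}=\frac1{\lambda s^2}\Big(k''-\frac{bz_n}4\Big)
\leq-\frac{2\kappa}\lambda\quad\text{on }\supp\zeta_\lambda.
\end{equation}
We also have, for small $\eps$ and large $\lambda$,
\begin{equation}\label{eq:Yl}
Y\ell\geq\kappa\quad\text{on }\supp\zeta_\lambda\cap\{0\leq\ell\leq5\}.
\end{equation}
Indeed, on this set $y_n=x_n/\lambda=O(\eps+\lambda^{-1})$. If
$\supp\zeta\subset\{y_n>0\}$, the set is empty. If $b<0$, then
\[
Y\ell=-2\Theta_{x_n}+O(\eps),\qquad
\Theta_{x_n}=\frac{y_n-y_{0,n}}{4s}+\frac b{\sqrt s},
\]
and \eqref{eq:Yl} follows because $y_{0,n}\geq0$.

\step2 \emph{The estimate in the smooth domain.} Let $f$ be smooth in
$\overline{\Omega'}$, supported in $\supp\zeta_\lambda$, and zero on
$\partial\Omega'$. We claim that
\begin{equation}\label{eq:carl}
\frac1\lambda\int_{\Omega'}f^2+\int_{\{0<\ell<4\}}f^2\leq
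C\int_{\Omega'}|\mathsf Lf|^2.
\end{equation}
We integrate by parts in $2\int\mathsf Sf\,\mathsf Af$. The term $Vf$ contributes
$-\int(YV)f^2$. The term $-\Delta f$ contributes
$-4\int\nabla^2\Theta(\nabla f,\nabla f)$, since $\Delta\Theta$ depends only on
$t$ and the terms containing it cancel. It also contributes the boundary integral
\[
\int_{\partial\Omega'}\big[(Y\cdot\nu)|\nabla f|^2-2(\nu_x\cdot\nabla f)Yf\big]
=-\int_{\partial\Omega'}(Y\cdot\nu)|\nabla f|^2.
\]
Here $\nu=(\nu_x,\nu_t)$ is the outer space-time normal, and we used that
$\nabla_{x,t}f$ is parallel to $\nu$. By \eqref{eq:Yl}, $Y\cdot\nu\leq0$, so the
boundary integral is nonnegative. Since $s$ depends only on $t$, we have
\[
\int\frac{|\nabla f|^2}{\lambda s}=\int\frac{f\,\mathsf Sf-Vf^2}{\lambda s}.
\]
Using \eqref{eq:YV}, we obtain for large $\lambda$
\[
2\int\mathsf Sf\,\mathsf Af\geq-\int\frac{f\,\mathsf Sf}{\lambda s}
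+\frac{2\kappa}\lambda\int f^2\geq-\int|\mathsf Sf|^2+\frac\kappa\lambda\int f^2.
\]
Hence
\[
\int|\mathsf Lf|^2\geq\int|\mathsf Af|^2+\frac\kappa\lambda\int f^2.
\]

The term $\mathsf Af$ controls the boundary layer with no loss in $\lambda$. Let
$\chi=(5-\ell)^+$. Since $2f\,\mathsf Af=\operatorname{div}(f^2Y)$, inequality
\eqref{eq:Yl} gives
\[
\kappa\int\chi f^2\leq\int\chi(Y\ell)f^2=\int\chi^2f\,\mathsf Af
\leq C\Big(\int\chi f^2\Big)^{1/2}\Big(\int|\mathsf Af|^2\Big)^{1/2}.
\]
This proves \eqref{eq:carl}.

\step3 \emph{Correction of the boundary values.} Take $\delta\in(0,1/2)$, to be
fixed below, and let $\eta$ be given by Lemma~\ref{lem:trace}. Let $\chi_0$ be a
fixed smooth function with $\chi_0(0)=1$ and $\chi_0=0$ on $[1,\infty)$. In
$\overline{\Omega'}$ define
\[
w=\chi_0(\ell)\,g,\qquad f=\zeta_\lambda e^{-\Theta}(u-w).
\]
Then \eqref{eq:carl} applies to $f$. Put
\[
J=\int_{\{\ell<4\}}\zeta_\lambda^2e^{-2\Theta}u^2,\qquad
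\cE=\lambda^{n+1}\sup_{\lambda\cA}e^{-2\Theta}u^2.
\]
At two points within a bounded distance of each other, the values of $\Theta$
differ by at most $C$. For large $\lambda$, the values of $\zeta_\lambda$ agree
unless both points lie in $\lambda\cA$. Moreover, $Q_2(P)\subset\{\ell<4\}$ for
$P\in\Sigma$. By Fubini's theorem, therefore,
\begin{equation}\label{eq:fub}
\int_{\{0<d<a\}}\zeta_\lambda^2e^{-2\Theta}m^2\leq Ca\,(J+\cE),\qquad0<a\leq3.
\end{equation}

The function $w$ is supported in $\{d<3\}$. By Lemma~\ref{lem:trace},
\[
|w|+|\nabla w|+|(\partial_t-\Delta)w|\leq C\delta m.
\]
In $\Omega'$ we have
\[
\mathsf Lf=-\zeta_\lambda e^{-\Theta}(\partial_t-\Delta)w
+e^{-\Theta}\big[(u-w)(\partial_t-\Delta)\zeta_\lambda
-2\nabla\zeta_\lambda\cdot\nabla(u-w)\big].
\]
Since $d\geq\eta/2$ in $\Omega'$, interior gradient estimates bound the squared
$L_2$ norm of the last term by $C_\eta\cE$. With \eqref{eq:fub}, this gives
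\begin{equation}\label{eq:err}
\int_{\Omega'}|\mathsf Lf|^2+\int_{\Omega'}\zeta_\lambda^2e^{-2\Theta}w^2
\leq C\delta^2J+C_\eta\cE.
\end{equation}
The remaining strip $\Omega\setminus\Omega'$ lies in $\{0<d<2\eta\}$, where
$|u|\leq Cm$ by \eqref{eq:locmax}. By \eqref{eq:fub}, it contributes at most
$C\eta(J+\cE)$ to $J$.

\step4 \emph{Conclusion.} In $\Omega'$ we have
$\zeta_\lambda e^{-\Theta}u=f+\zeta_\lambda e^{-\Theta}w$. Combining
\eqref{eq:carl}, \eqref{eq:err}, and the bound in the strip, we find
\[
J\leq C(\delta^2+\eta)J+C_\eta\cE.
\]
Recall that $\eta<\delta$, and fix $\delta$ so small that
$C(\delta^2+\delta)\leq1/2$. Then $\eta$ is also fixed, and $J\leq C\cE$. For
$\ell\geq4$ we have $f=\zeta_\lambda e^{-\Theta}u$. So \eqref{eq:carl} and
\eqref{eq:err} give
\[
\int\zeta_\lambda^2e^{-2\Theta}u^2\leq J+\int_{\Omega'}f^2\leq C\lambda\,\cE.
\]
For $X\in\lambda\cK_1$ and large $\lambda$, we have $\zeta_\lambda=1$ on
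$Q_2(X)$. By \eqref{eq:locmax},
\[
e^{-2\Theta(X)}u(X)^2\leq C\lambda\,\cE
=C\lambda^{n+2}\sup_{\lambda\cA}e^{-2\Theta}u^2.\qedhere
\]
\end{proof}

\end{document}
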